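# Stable H-theorem and Weak Maxwell Demons in Quantum Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum H-theorem ties non-diminishing entropy to an exact equality, the unitality of the quantum channel. We derive a version that tolerates errors and does not depend on the size of the system. A truncated sum of reservoir commutators defines a number $\varepsilon$, the sorting power of the evolution. We find the exact minimum of the final entropy at given $\varepsilon$ for every initial state. We then prove that the evolution differs from a unital one by at least $\varepsilon$ and at most $\sqrt\varepsilon+6\varepsilon^{3/5}$ in the diamond distance, in every dimension. Both the square root and its coefficient are optimal. Neither the full commutator sum nor the largest entropy loss determines whether a channel is nearly unital. At finite temperature, the same method characterizes the single-shot work cost of an arbitrary channel.

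**Keywords:** H-theorem, unital channels, quantum Maxwell demon, majorization, diamond norm, work cost

## 1. Introduction

The quantum H-theorem of Lesovik et al. [1], which Kirsanov et al. [2] applied to Maxwell demons, expresses the Second Law through observables of the reservoir. Take an energy shell of finite dimension $d$, with orthonormal bases $|\psi_i\rangle$ and $|\phi_j\rangle$ for the incoming and outgoing states. Write the joint evolution of system and reservoir as $U=\sum_{ji}|\phi_j\rangle\langle\psi_i|\otimes F_{ji}$, with the scattering amplitudes absorbed into the reservoir operators $F_{ji}$. The resulting quantum channel $\Phi$ obeys

$$
C_{jj'}\equiv[\Phi(1)-1]_{jj'}=\sum_i\big\langle[F_{j'i}^\dagger,F_{ji}]\big\rangle, \tag{1}
$$

where the average refers to the initial reservoir state. The criterion of Refs. [1, 2] says that if $C=0$, the channel is unital and the entropy $S(\rho)=-\mathrm{Tr}\rho\ln\rho$ never decreases.

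This criterion does not tell when a channel is *nearly* unital. To pose that question, define for a completely positive map $\mathcal T$

$$
D(\Phi,\mathcal T)=\max_\rho \mathrm{Tr}\big[\big((\Phi-\mathcal T)\otimes\mathrm{id}\big)(\rho)\big]_+,\qquad
\delta(\Phi)=\min_{\Psi\ \text{unital channel}}D(\Phi,\Psi). \tag{2}
$$

Here $X_+$ is the positive part of $X$, and $\rho$ may be entangled with any ancilla. For two channels, $D$ is half the diamond norm of their difference. Thus $\delta$ is small precisely when one unital channel imitates $\Phi$ in every single-use experiment.

Work on the H-theorem has supplied further sufficient conditions for $C=0$ [3] and lower bounds on the entropy gain, notably Holevo's bound $\Delta S\ge-\mathrm{Tr}\,\Phi(\rho)\ln\Phi(1)$ [4] and the remainder term of Buscemi, Das, and Wilde [5]. Faist and Renner showed that $\Phi(1)$ fixes the work cost of running $\Phi$ without error [6]. When errors are allowed, the largest entropy loss fixes the cost per copy in the limit of many identical copies [7] (see also [8]). For a single channel, however, these quantities do not determine $\delta$. In Section 4 we give two channels with the *same* matrix $C$ and vanishing entropy loss, one with $\delta\to0$ and the other with $\delta\to1$.

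The quantity that does control $\delta$ is the *sorting power*

$$
\varepsilon(\Phi)=\max_{P\neq0,\;Q}\frac{\mathrm{Tr}\,Q\Phi(P)-\mathrm{Tr}\,Q}{\mathrm{Tr}\,P}, \tag{3}
$$

where $P$ and $Q$ are projectors. It measures how far the demon can overfill the subspace $Q$ with states taken from the subspace $P$, and it satisfies $0\le\varepsilon\le1-1/d$. The transition probabilities are $\langle F_{ji}^\dagger F_{ji}\rangle$, and unitarity gives $\sum_iF_{ji}F_{ji}^\dagger=1$. Hence

$$
\varepsilon(\Phi)=\max\ \frac1m\sum_{j\le k}\Big(\sum_{i\le m}\big\langle[F_{ji}^\dagger,F_{ji}]\big\rangle-\sum_{i>m}\big\langle F_{ji}F_{ji}^\dagger\big\rangle\Big), \tag{4}
$$

with the maximum over both bases, $1\le m\le d$, and $0\le k\le d$. Equation (1) accounts for the terms with $m=d$.

Our main result is the following stable H-theorem.

*For every channel on a space of any finite dimension, with $\varepsilon=\varepsilon(\Phi)$, and for every state $\rho$,*

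$$
S(\Phi(\rho))\ \ge\ (1-\varepsilon)\big[S(\rho)+\ln(1-\varepsilon)\big]\ \ge\ (1-\varepsilon)S(\rho)-\varepsilon . \tag{5}
$$

*The distance to the unital channels obeys*

$$
\varepsilon\ \le\ \delta(\Phi)\ \le\ \min\Big\{\frac{4\sqrt\varepsilon}{(1+\sqrt\varepsilon)^2},\ \sqrt\varepsilon+6\varepsilon^{3/5}\Big\}. \tag{6}
$$

*The lower bound is attained by all classical channels. For $0<\gamma<1$, the supremum of $\delta$ over all channels with $\varepsilon\le\gamma$, in all dimensions, lies between $\sqrt\gamma$ and $\sqrt\gamma+6\gamma^{3/5}$.*

Since $\varepsilon=0$ is equivalent to $C=0$, the theorem of Refs. [1, 2] is the case $\varepsilon=0$. The new criterion is necessary and sufficient: along any sequence of systems, however fast their size grows, $\delta\to0$ if and only if $\varepsilon\to0$. Note that $\varepsilon$ is defined without an ancilla, while $\delta$ covers entangled inputs.

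The closest mathematical antecedent is Pisier's noncommutative Varopoulos lemma [9, Theorem 3.1] (see also [10]). It uses tests on pairs of projectors to split a sequence of operators into a row-bounded and a column-bounded part. Stages 1 and 2 of Section 3 adapt its duality and level-set argument. That theorem holds up to constant factors, which would destroy unitality, so we keep the constants exact; we also allow Gibbs weights. The optimal coefficient in Equation (6) needs a further construction, given in stage 5. Square-root smoothing bounds are known for states [11, 12]. Gour [13] recently proved one for domination by a *fixed* channel, assuming a condition on all entangled inputs, and our rescaling in stage 4 parallels his. To our knowledge, no dimension-independent two-sided criterion of approximate unitality has been given before.

Below, we first derive the optimal form of Equation (5) and then prove Equation (6). Next we examine three kinds of demons, which establish the remaining claims. Finally, we drop the assumption of energy isolation and obtain the work cost of a general process.

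## 2. Entropy Removed by a Weak Demon

In this section, we find the lowest entropy that a demon of sorting power at most $\varepsilon<1$ can reach. Put $f=1-\varepsilon$. Let $p_1\ge\dots\ge p_d$ be the eigenvalues of $\rho$, with eigenvectors $|i\rangle$. Define $p(y)=p_i$ for $i-1<y\le i$ and $p(y)=0$ for $y>d$, and let $\Lambda_\rho(x)=\int_0^xp(y)\,dy$. For integer $k\le d$, Ky Fan's principle states that $\Lambda_\rho(k)$ is the maximum of $\mathrm{Tr}\,Q\rho$ over projectors of rank $k$.

Let $P_m$ project on the first $m$ eigenvectors. Then $\rho=\sum_mw_mP_m/m$ with probabilities $w_m=m(p_m-p_{m+1})$, where $p_{d+1}=0$, and $\Lambda_\rho(x)=\sum_mw_m\min(1,x/m)$. For $Q$ of rank $k$, Equation (3) gives

$$
\mathrm{Tr}\,Q\Phi(P_m/m)\le\min\Big(1,\varepsilon+\frac km\Big)=\varepsilon+f\min\Big(1,\frac{k}{fm}\Big).
$$

Averaging over $m$, we obtain

$$
\Lambda_{\Phi(\rho)}(k)\le\varepsilon+f\Lambda_\rho(k/f)\le\varepsilon+\Lambda_\rho(k). \tag{7}
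$$

The outer inequality is saturated by $\rho=P/\mathrm{Tr}P$ for an optimal pair $P,Q$. The sorting power is therefore the largest violation of majorization over all inputs, in the sense of approximate majorization [14].

The middle expression in Equation (7) is the $k$-th partial sum of the decreasing distribution

$$
q_j=\varepsilon\,\delta_{j1}+\int_{j-1}^{j}p(y/f)\,dy,\qquad j=1,\dots,d .
$$

Thus $q$ majorizes the spectrum of $\Phi(\rho)$, and Schur concavity of the entropy yields

$$
S(\Phi(\rho))\ge H(q)\equiv-\sum_jq_j\ln q_j . \tag{8}
$$

This bound is attained for every $\rho$ and $\varepsilon$. Let the demon measure $i$ and prepare $|j\rangle$ with probability

$$
\varepsilon\,\delta_{j1}+\text{length of }\big([(i-1)f,\,if]\cap[j-1,\,j]\big).
$$

Its channel maps $\rho$ to $\mathrm{diag}(q)$. It also satisfies $\Phi(P)\le1+\varepsilon\,(\mathrm{Tr}P)\,|1\rangle\langle1|$ for every projector $P$, so its sorting power is at most $\varepsilon$.

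To reach Equation (5), write $q_j=\varepsilon\delta_{j1}+fr_j$, where $r_j$ is the average over $[j-1,j]$ of the probability density $g(y)=p(y/f)/f$. Concavity gives $H(q)\ge fH(r)$ and

$$
H(r)\ge-\int g\ln g\,dy=S(\rho)+\ln f .
$$

The last inequality in Equation (5) follows from $f\ln f\ge f-1$.

## 3. Unital Version of a Weak Demon

In this section, we prove Equation (6). Any unital channel $\Psi$ has $\Psi(P)\le1$, so that

$$
\mathrm{Tr}\,Q\Phi(P)-\mathrm{Tr}\,Q\le\mathrm{Tr}\,Q(\Phi-\Psi)(P)\le D(\Phi,\Psi)\,\mathrm{Tr}P .
$$

This is the lower bound.

For the upper bounds, we work in a setting that also covers finite temperature. Let $\Gamma$ and $\Gamma'$ be positive definite operators on the input and output spaces, and assume

$$
\mathrm{Tr}\,Q\Phi(X)\le\mathrm{Tr}\,Q\Gamma'+\varepsilon\,\mathrm{Tr}X\qquad\text{for all projectors }Q\text{ and all }0\le X\le\Gamma. \tag{9}
$$

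For $\Gamma=\Gamma'=1$ this holds with $\varepsilon=\varepsilon(\Phi)$, because every $0\le X\le1$ is a convex combination of projectors. If $\varepsilon=0$, then $\Phi(\Gamma)\le\Gamma'$ and no correction is needed. We therefore take $0<\varepsilon<1$.

Write $\Phi(X)=\mathrm{Tr}_E\,KXK^\dagger$, where $K$ is an isometry and the environment $E$ is finite-dimensional. We look for a splitting $K=L+M$ in which $M$ is small and the map $\mathcal L(X)=\mathrm{Tr}_E\,LXL^\dagger$ does not overfill the output. Operators on the output space are understood to act trivially on $E$. The construction has five stages.

**1. A splitting for given weights.** Fix $G\ge0$ on the input and $B\ge0$ on the output. Let $Q_t$ project on the eigenvectors of $B$ with eigenvalue greater than $t$. Let $e_k$ be an orthonormal eigenbasis of $\Gamma^{-1/2}G\Gamma^{-1/2}$, with eigenvalues $g_k$. The vectors $v_k=\Gamma^{1/2}e_k$ form a basis, and

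$$
\Gamma=\sum_k|v_k\rangle\langle v_k|,\qquad G=\sum_kg_k|v_k\rangle\langle v_k| .
$$

Define the splitting on this basis by

$$
Mv_k=Q_{g_k}Kv_k,\qquad Lv_k=(1-Q_{g_k})Kv_k. \tag{10}
$$

The operators $X_t=\sum_{k:\,g_k>t}|v_k\rangle\langle v_k|$ satisfy $0\le X_t\le\Gamma$ and $\int_0^\infty X_t\,dt=G$. Using the identity $B(1-Q_g)+gQ_g=\int_0^gQ_t\,dt$ and then Equation (9), we find

$$
\begin{aligned}
\mathrm{Tr}\,B\mathcal L(\Gamma)+\mathrm{Tr}\,GM^\dagger M
&=\sum_k\int_0^{g_k}\langle v_k|K^\dagger Q_tK|v_k\rangle\,dt\\
&=\int_0^\infty\mathrm{Tr}\,Q_t\Phi(X_t)\,dt\ \le\ \mathrm{Tr}\,B\Gamma'+\varepsilon\,\mathrm{Tr}\,G .
\end{aligned} \tag{11}
$$

**2. One splitting for all weights.** Fix numbers $a,b$ and an operator $\Omega\ge1$ on output and environment. Suppose that for each pair $A,B\ge0$ some splitting satisfies

$$
\mathrm{Tr}\,B\mathcal L(\Gamma)+\mathrm{Tr}\,AM^\dagger\Omega M\le a\,\mathrm{Tr}\,B\Gamma'+b\,\mathrm{Tr}A. \tag{12}
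$$

We claim that a single splitting then satisfies

$$
\mathcal L(\Gamma)\le a\Gamma',\qquad M^\dagger\Omega M\le b\,1. \tag{13}
$$

Consider the set of Hermitian pairs $(Y,Z)$ such that $Y\ge\mathcal L(\Gamma)$ and $Z\ge M^\dagger\Omega M$ for some splitting. It is convex, since both quadratic expressions are operator convex in $M$. It is closed, since a bound on $Z$ bounds $M$.

If $(a\Gamma',b1)$ were outside this set, there would be Hermitian $A,B$ with $\mathrm{Tr}BY+\mathrm{Tr}AZ>a\,\mathrm{Tr}B\Gamma'+b\,\mathrm{Tr}A$ throughout the set. Because $Y$ and $Z$ can be increased by arbitrary positive operators, we would have $A,B\ge0$. This contradicts Equation (12).

**3. From operators to channels.** For any operator $N$ between the same spaces as $K$, let $\mathcal N(X)=\mathrm{Tr}_E\,NXN^\dagger$. For $0\le c<1$,

$$
D(\Phi,\mathcal N)\le\frac{\|K-cN\|^2}{1-c^2}. \tag{14}
$$

By convexity, it suffices to check this for a pure input $\psi$ of system and ancilla. Put $x=K\psi$, $y=N\psi$, and $z=x-cy$. The Cauchy–Schwarz inequality gives

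$$
|x\rangle\langle x|\le|y\rangle\langle y|+\frac{|z\rangle\langle z|}{1-c^2}.
$$

Tracing out $E$ and using the monotonicity of $\mathrm{Tr}(\cdot)_+$ proves Equation (14).

We also need to restore the trace. Let $\mathcal T$ be a *subchannel*, i.e., a completely positive trace-non-increasing map. Suppose that $\mathcal T(\Gamma)\le\Gamma'$ and $\mathrm{Tr}\,\Gamma=\mathrm{Tr}\,\Gamma'$. Then

$$
\Psi(X)=\mathcal T(X)+\big[\mathrm{Tr}X-\mathrm{Tr}\,\mathcal T(X)\big]\,\frac{\Gamma'-\mathcal T(\Gamma)}{\mathrm{Tr}[\Gamma'-\mathcal T(\Gamma)]} \tag{15}
$$

is a channel with $\Psi(\Gamma)=\Gamma'$. If the denominator vanishes, $\mathcal T$ is already such a channel and we set $\Psi=\mathcal T$. Since $\Psi-\mathcal T$ is completely positive, $D(\Phi,\Psi)\le D(\Phi,\mathcal T)$.

**4. The first upper bound.** Equation (11) with $G=A$ is Equation (12) with $\Omega=1$, $a=1$, and $b=\varepsilon$. Hence there is a splitting with $\mathcal L(\Gamma)\le\Gamma'$ and $\|M\|\le r\equiv\sqrt\varepsilon$. The operator $N=L/(1+r)$ is a contraction. For $c=(1-r)/(1+r)$,

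$$
\|K-cN\|\le1-\frac{c}{1+r}+\frac{cr}{1+r}=1-c^2 .
$$

By Equation (14), the map $\mathcal T=\mathcal N$ proves the following statement.

*Under condition (9), there is a subchannel $\mathcal T$ with*

$$
\mathcal T(\Gamma)\le\Gamma',\qquad D(\Phi,\mathcal T)\le\frac{4\sqrt\varepsilon}{(1+\sqrt\varepsilon)^2}. \tag{16}
$$

For $\Gamma=\Gamma'=1$, the completion (15) gives the first upper bound in Equation (6).

**5. The optimal coefficient.** Now let $\Gamma=\Gamma'=1$. The factor 4 arose because $M$ may point along $K$, which changes the norm of $L$ by an amount of order $\sqrt\varepsilon$. We remove this effect by making $M$ almost orthogonal to $K$.

Put $\eta=\varepsilon^{1/10}$. The goal is $\delta\le\eta^5+6\eta^6$. For $\eta\ge1/2$ this follows from stage 4, so assume $\eta<1/2$. We will verify Equation (12) for

$$
\Omega=1+\eta^{-2}KK^\dagger .
$$

Fix $A,B\ge0$, and let $s_j=(1+\eta)^j$ for all integers $j$. Let $E_j=K^\dagger Q_{s_j}K$, and let $R_j$ project on the eigenvectors of $E_j$ with eigenvalue greater than $\eta^3$. Equation (9) with $X=R_j$ and $Q=Q_{s_j}$ shows that there are few such directions:

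$$
(\eta^3-\varepsilon)\,\mathrm{Tr}R_j\le\mathrm{Tr}\,Q_{s_j}. \tag{17}
$$

Let $\Pi_j$ project on the eigenvectors of $(1+\eta)A$ with eigenvalue greater than $s_j$. Let $J_j$ project on the span of the ranges of $\Pi_j$ and of all $R_i$ with $i\ge j$. The projectors $J_j$ decrease with $j$ and vanish for large $j$. We choose

$$
G=\sum_j(s_{j+1}-s_j)J_j. \tag{18}
$$

The operator $\sum_j(s_{j+1}-s_j)\Pi_j$ equals $(1+\eta)A$ with its nonzero eigenvalues rounded up to the grid $s_j$. It therefore lies between $(1+\eta)A$ and $(1+\eta)^2A$. Since $J_j\ge\Pi_j$, we have $G\ge(1+\eta)A$. Since $\mathrm{Tr}J_j\le\mathrm{Tr}\,\Pi_j+\sum_{i\ge j}\mathrm{Tr}R_i$, we also have

$$
\mathrm{Tr}\,G\le(1+\eta)^2\,\mathrm{Tr}A+\sum_is_{i+1}\mathrm{Tr}R_i
\le(1+\eta)^2\Big[\mathrm{Tr}A+\frac{\mathrm{Tr}B}{\eta(\eta^3-\varepsilon)}\Big]. \tag{19}
$$

The last step uses Equation (17) and the geometric sum $\sum_{i:\,s_i<x}s_{i+1}\le(1+\eta)^2x/\eta$, applied to each eigenvalue $x$ of $B$.

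Now take the splitting (10) for this $G$ and $B$. The $v_k$ are orthonormal eigenvectors of $G$. If $g_k>0$, then $g_k=s_j$ for some $j$, and $v_k$ lies in the range of $J_{j-1}-J_j$. In particular $R_jv_k=0$, and so

$$
\|K^\dagger Mv_k\|^2=\langle v_k|E_j^2|v_k\rangle\le\eta^3\langle v_k|E_j|v_k\rangle=\eta^3\|Mv_k\|^2 .
$$

Thus $\langle v_k|M^\dagger\Omega M|v_k\rangle\le(1+\eta)\|Mv_k\|^2$ whenever $g_k>0$. Consequently,

$$
\mathrm{Tr}\,AM^\dagger\Omega M\le\frac{\mathrm{Tr}\,GM^\dagger\Omega M}{1+\eta}\le\mathrm{Tr}\,GM^\dagger M .
$$

Together with Equations (11) and (19), this proves Equation (12) with

$$
a=1+\frac{\eta^6(1+\eta)^2}{1-\eta^7},\qquad b=u^2,\qquad u=\eta^5(1+\eta).
$$

Stage 2 now supplies one splitting with

$$
\mathcal L(1)\le a,\qquad\|M\|\le u,\qquad\|K^\dagger M\|\le\eta u. \tag{20}
$$

Apply Equation (14) with $N=L$ and $c=1/(1+u)$. Here $K-cL=c(uK+M)$ has squared norm at most $2c^2u^2(1+\eta)$, while $1-c^2\ge2c^2u$. Therefore

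$$
D(\Phi,\mathcal L)\le u(1+\eta)\le\eta^5+\tfrac52\eta^6 .
$$

Finally, let $\nu=\frac72\eta^6$. For $\eta<1/2$ we have $a\le1+\nu$ and $\|L\|^2\le1+2\eta u+u^2\le1+\nu$. Hence $\mathcal T=\mathcal L/(1+\nu)$ is a subchannel with $\mathcal T(1)\le1$. Because $\mathcal L-\mathcal T=\nu\mathcal T$ and $\mathrm{Tr}(\cdot)_+$ is subadditive,

$$
D(\Phi,\mathcal T)\le D(\Phi,\mathcal L)+\nu\le\eta^5+6\eta^6=\sqrt\varepsilon+6\varepsilon^{3/5}.
$$

The completion (15) finishes the proof of Equation (6).

## 4. Classical, Coherent, and Hidden Demons

In this section, we show that both sides of Equation (6) are sharp, and that neither $C$ nor the entropy can take the place of $\varepsilon$.

We begin with a demon that resets the system with probability $\gamma$:

$$
\Phi(X)=(1-\gamma)X+\gamma\,(\mathrm{Tr}X)\,|1\rangle\langle1| .
$$

The choice $P=1$, $Q=|1\rangle\langle1|$ gives $\varepsilon\ge\gamma(1-1/d)$. Replacing $|1\rangle\langle1|$ by $1/d$ gives a unital channel at exactly this distance. Hence $\varepsilon=\delta=\gamma(1-1/d)$. The qubit demon and the cooling channel of Ref. [2] are the case $d=2$, $\gamma=1$, where $\varepsilon=\delta=1/2$. For an equal mixture of $|1\rangle$ and $|2\rangle$ and fixed $0<\gamma<1$, Equation (5) gives $\Delta S\ge-\gamma(1+\ln2)$, whereas Holevo's bound tends to $-\infty$ as $d$ grows.

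The equality $\delta=\varepsilon$ also holds for every *classical* demon, which measures $|i\rangle$ and prepares $|j\rangle$ with probability $t_{ji}$. Build a network with capacity $1-\varepsilon$ from a source to each input $i$, capacity $t_{ji}$ from $i$ to each output $j$, and capacity 1 from each $j$ to a sink. A cut that leaves the inputs $I$ and the outputs $J$ on the source side has capacity

$$
(1-\varepsilon)d+\Big(|J|+\varepsilon|I|-\sum_{i\in I,\,j\in J}t_{ji}\Big)\ge(1-\varepsilon)d ,
$$

by Equation (3). The max-flow min-cut theorem gives a flow $0\le t'_{ji}\le t_{ji}$ with $\sum_jt'_{ji}=1-\varepsilon$ and $\sum_it'_{ji}\le1$. Its subchannel has $\mathcal T(1)\le1$ and $D(\Phi,\mathcal T)=\varepsilon$, so Equation (15) yields $\delta\le\varepsilon$.

A *coherent* demon reaches the opposite bound. On the space spanned by $|0\rangle,\dots,|n\rangle$, let

$$
\Phi(X)=\sum_{i=0}^n\langle i|X|i\rangle\,|\chi_i\rangle\langle\chi_i|,\qquad
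|\chi_i\rangle=\sqrt{1-\gamma}\,|i\rangle+\sqrt\gamma\,|0\rangle\quad(i\ge1), \tag{21}
$$

where $\chi_0$ is a unit vector orthogonal to all other $\chi_i$. If a projector $P$ has diagonal elements $x_i$, then $\Phi(P)=VV^\dagger$ with $V=\sum_i\sqrt{x_i}\,|\chi_i\rangle\langle i|$. The operator $V^\dagger V$ has the same spectrum and is at most $1+\gamma|z\rangle\langle z|$, where $z=\sum_{i\ge1}\sqrt{x_i}\,|i\rangle$. Therefore $\mathrm{Tr}[\Phi(P)-1]_+\le\gamma\,\mathrm{Tr}P$, that is, $\varepsilon\le\gamma$.

On the other hand, for any unital channel $\Psi$ there is an $i\ge1$ such that $\omega=\Psi(|i\rangle\langle i|)$ obeys $\langle0|\omega|0\rangle\le1/n$. Put $\varphi=\arcsin\sqrt\gamma$, $\theta=\pi/4+\varphi/2$, and $|y\rangle=\cos\theta\,|i\rangle+\sin\theta\,|0\rangle$. Then $|\langle y|\chi_i\rangle|^2=\cos^2(\theta-\varphi)$, while positivity of $\omega$ gives

$$
\langle y|\omega|y\rangle\le\Big(\cos\theta+\frac{\sin\theta}{\sqrt n}\Big)^2\le\cos^2\theta+\frac2{\sqrt n}.
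$$

Since $\cos^2(\theta-\varphi)-\cos^2\theta=\sin\varphi$, we conclude that

$$
\delta(\Phi)\ge\sqrt\gamma-2/\sqrt n . \tag{22}
$$

Letting $n\to\infty$ completes the proof of the theorem.

Lastly, a strong demon can be *hidden* from both $C$ and the entropy. Let $P$ have rank $m\ge2$ in dimension $d=m^{2m}$, put $\kappa=1-1/m$, and define

$$
\Phi(X)=\kappa\,\mathrm{Tr}(PX)\,|1\rangle\langle1|+\big[\mathrm{Tr}X-\kappa\,\mathrm{Tr}(PX)\big]\frac1d,\qquad
\Phi'(X)=(\mathrm{Tr}X)\,\frac{\Phi(1)}d. \tag{23}
$$

These two channels have the same matrix $C$. With $x=\mathrm{Tr}P\rho$ and $h$ the binary entropy, dephasing between $P$ and $1-P$ gives $S(\rho)\le h(x)+x\ln m+(1-x)\ln d$. Concavity gives $S(\Phi(\rho))\ge(1-\kappa x)\ln d$. Hence, for every state,

$$
S(\rho)-S(\Phi(\rho))\le h(x)-x\ln m\le\ln(1+1/m).
$$

The same bound holds for $\Phi'$, whose largest entropy loss occurs at $\rho=1/d$, where the two channels agree. Nevertheless,

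$$
\delta(\Phi)\ge\varepsilon(\Phi)\ge1-2/m,\qquad\delta(\Phi')\le m/d. \tag{24}
$$

The first estimate uses the pair $P$, $Q=|1\rangle\langle1|$. The second compares $\Phi'$ with the channel whose output is always $1/d$. So no function of the commutator sum (1), even one that depends on $d$, can decide approximate unitality. Nor does an almost non-diminishing entropy imply it.

## 5. Work Cost of Heating and Cooling

In this section, the system exchanges energy with a bath at temperature $T$. We set $\Gamma=e^{-H_{\rm in}/k_BT}$ and $\Gamma'=e^{-H_{\rm out}/k_BT}$ for the initial and final Hamiltonians. When the two Hamiltonians coincide, Equations (15) and (16) show that a channel obeying condition (9) lies within $4\sqrt\varepsilon$ of a channel that preserves the Gibbs state.

For a general process we use the model of Ref. [6], in which Gibbs-preserving operations are free and work is stored in an information battery. There, a subchannel $\mathcal T$ can be run at a cost exceeding $k_BT\ln\lambda$ by an arbitrarily small amount if and only if $\mathcal T(\Gamma)\le\lambda\Gamma'$ [6, Proposition I]. In units of $k_BT$, the cost of running $\Phi$ with error $0<\zeta<1$ on all inputs is thus

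$$
W^\zeta(\Phi)=\inf\{\ln\lambda:\ \mathcal T(\Gamma)\le\lambda\Gamma',\ D(\Phi,\mathcal T)\le\zeta\ \text{ for some subchannel }\mathcal T\}.
$$

We compare it with a quantity that involves only initial and final states of the system. Define the single-shot free energy, a smoothed max-relative entropy [12], and its largest increase:

$$
\mathsf F^{\varepsilon}(\rho|\Gamma)=\min\{\ln\lambda:\mathrm{Tr}(\rho-\lambda\Gamma)_+\le\varepsilon\},\qquad
w^\varepsilon(\Phi)=\sup_\rho\big[\mathsf F^\varepsilon(\Phi(\rho)|\Gamma')-\mathsf F^0(\rho|\Gamma)\big].
$$

*For every channel between finite-dimensional systems and all Hamiltonians,*

$$
w^{\zeta}(\Phi)\ \le\ W^\zeta(\Phi)\ \le\ w^{\zeta^2/16}(\Phi). \tag{25}
$$

To prove this, write a nonzero $0\le X\le\Gamma$ as $x\rho$, with $0<x\le e^{-\mathsf F^0(\rho|\Gamma)}$. Condition (9), with $\lambda\Gamma'$ in place of $\Gamma'$, becomes $\mathrm{Tr}[\Phi(\rho)-\lambda\Gamma'/x]_+\le\varepsilon$. It is most restrictive at the largest $x$, and so it holds exactly when $\ln\lambda\ge w^\varepsilon$. The upper bound now follows from Equation (16). For the lower bound, any admissible $\mathcal T$ gives

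$$
\mathrm{Tr}[\Phi(X)-\lambda\Gamma']_+\le\mathrm{Tr}[\Phi(X)-\mathcal T(X)]_+\le\zeta\,\mathrm{Tr}X .
$$

Equation (25) has no additive correction and no dependence on the dimension or the energy spectrum. It contains the achievability part of the many-copy theorem of Faist, Berta, and Brandão [7]. To see this, take $\alpha>1$ and the sandwiched Rényi divergence

$$
\mathsf F_\alpha(\rho|\Gamma)=\tfrac{\alpha}{\alpha-1}\ln\big\|\Gamma^{\frac{1-\alpha}{2\alpha}}\rho\,\Gamma^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha .
$$

It obeys data processing, is at most $\mathsf F^0$, and decreases to the relative entropy as $\alpha\downarrow1$ [15]. Data processing under a two-outcome measurement, together with $x-y\le x^\alpha y^{1-\alpha}$ for $x\ge0$ and $y>0$, gives $\mathsf F^\varepsilon\le\mathsf F_\alpha+\ln(1/\varepsilon)/(\alpha-1)$.

Let $\tau_\alpha(\Phi)=\max_\rho[\mathsf F_\alpha(\Phi(\rho)|\Gamma')-\mathsf F_\alpha(\rho|\Gamma)]$. This is $\alpha/(\alpha-1)$ times the logarithm of the Schatten $\alpha\to\alpha$ norm of a completely positive map. Such norms are attained on positive inputs and are multiplicative under tensor products [16]. For non-interacting systems, Equation (25) therefore implies

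$$
W^\zeta(\Phi_1\otimes\dots\otimes\Phi_n)\le\sum_{i=1}^n\tau_\alpha(\Phi_i)+\frac{2\ln(4/\zeta)}{\alpha-1}. \tag{26}
$$

By Dini's theorem, $\tau_\alpha$ tends to the largest increase of the ordinary free energy as $\alpha\downarrow1$. For identical copies this is the rate found in Ref. [7]. Equation (25) itself needs neither many copies nor a product structure.

## 6. Concluding Remarks

We have replaced the exact unitality condition in the quantum H-theorem by a criterion that is stable under errors in systems of any finite size. The truncated commutator sum (4) gives the optimal bound (8) on the final entropy. It also fixes the distance to unital evolution between $\varepsilon$ and $\sqrt\varepsilon\,(1+o(1))$, with classical demons at one end and coherent demons at the other. At finite temperature, the same construction reduces the work cost of any process to free-energy differences of states. We do not claim that the correction $6\varepsilon^{3/5}$, or the coefficient 4 at finite temperature, is optimal.
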